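\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\tX}{\widetilde X}
\newcommand{\hs}{\mathfrak h}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Dehn function of Brady's group is superquadratic and at most sextic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brady's group is the original example of a finitely presented subgroup of a hyperbolic group which is not itself hyperbolic. Its Dehn function was known to lie between $n^2$ and $n^{96}$. We prove that it lies between $n^{2.86}$ and $n^6$. In particular, it is not quadratic. For the upper bound we equip Brady's cube complex with an explicit $\CAT(-1)$ metric and estimate the slope of the height function in this metric.
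\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic groups have linear Dehn function, but their finitely presented subgroups need not. This was discovered by Brady~\cite{Bra99}, who constructed a compact non-positively curved cube complex $X$ with hyperbolic fundamental group $G$, and a map $X\to S^1$ for which $H=\ker(G\to\Z)$ is finitely presented but not of type $F_3$. We refer to $H$ as \emph{Brady's group}. Kropholler, Llosa Isenrich and Soroko~\cite[Theorem 1.1]{KLS25} proved that its Dehn function satisfies $n^2\preccurlyeq\delta_H(n)\preccurlyeq n^{96}$. We improve both bounds.

\begin{theorem}\label{thm:main}
The Dehn function of Brady's group $H$ satisfies
\[
 n^{2.86}\preccurlyeq\delta_H(n)\preccurlyeq n^6 .
\]
\end{theorem}

The lower bound holds even for fillings by integral $2$-chains. The upper bound relies on the following result about the universal cover $\tX$ and the lift $h\colon\tX\to\R$ of the map to $S^1$, which changes by $1$ along every edge.

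\begin{theorem}\label{thm:slope}
There is a $G$-invariant piecewise hyperbolic $\CAT(-1)$ metric $d$ on $\tX$ such that $|h(x)-h(y)|\le 3.053\,d(x,y)$ for all vertices $x,y$.
\end{theorem}

Theorem~\ref{thm:main} does not determine $\delta_H$. We do not claim that either exponent is optimal, and we do not know whether $\delta_H$ is equivalent to a power of $n$.

\subsection{Earlier bounds}
The question of finding $\delta_H$ goes back to~\cite{Bra99}. Gersten and Short~\cite{GS02} showed that a finitely presented kernel of a map from a hyperbolic group to $\Z$ satisfies some polynomial isoperimetric inequality. Llosa Isenrich~\cite{Llo24} extended this to abelian quotients, and Tucker~\cite{Tuc26} gave a homological version; see also~\cite{Wei26} for filling functions of sublevel sets in cube complexes. The exponent $96$ was obtained in~\cite{KLS25} by pushing fillings into a level set of $h$, a method of Abrams, Brady, Dani, Duchin and Young~\cite{ABDDY13}. There a loop of length $n$ is filled below height $16\log_2n+O(1)$, and each pushing step multiplies area by at most $61$.

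To our knowledge, the only previous lower bound for $\delta_H$ was the quadratic one shared by all non-hyperbolic groups. The complex $X$ is a ramified cover of a product of three graphs, and the corresponding kernel for that product does have quadratic Dehn function, by work of Carter and Forester~\cite{CF17}. Theorem~\ref{thm:main} shows that ramifying destroys this property.

\subsection{Idea of proof of Theorem~\ref{thm:main}}
Both bounds compare the rates at which length and area grow when they are pushed from one level set to the next.

For the upper bound we keep the dyadic fillings of~\cite{GS02} and the pushing scheme of~\cite{KLS25}, but make the choices in the scheme at random. This is in the spirit of the averaging argument of Federer and Fleming~\cite{FF60}. Correlating the choices along the ramification locus brings the growth rate of area down from $61$ to $(5+\sqrt{85})/2<7.11$. Theorem~\ref{thm:slope} then controls the number of cells at each height.

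For the lower bound we construct loops whose length grows like the powers of the golden ratio. A filling of such a loop, together with the surface swept out by the pushing, bounds a $3$-chain. We show that the support of this chain is forced to branch at rate at least $3.961$, which gives a lower bound on the area of the filling.

\subsection{Structure}
Section~\ref{sec:background} fixes notation and describes Brady's example. In Section~\ref{sec:upper} we prove the upper bound, assuming Theorem~\ref{thm:slope}. The lower bound is proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:slope} in Section~\ref{sec:metric}.

\section{Background}\label{sec:background}

\subsection{Dehn functions}
The area $\Area_Y(\gamma)$ of an edge loop in a simply connected complex $Y$ is the least number of $2$-cells in a van Kampen diagram for $\gamma$. The Dehn function $\delta_Y(n)$ is the largest area of a loop of length at most $n$. We write $f\preccurlyeq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$, and $f\asymp g$ if also $g\preccurlyeq f$. If a group acts properly and cocompactly on $Y$, then its Dehn function is equivalent to $\delta_Y$~\cite{Alo90}. Throughout, $C$ denotes a constant which may change from line to line.

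\subsection{$\CAT(0)$ cube complexes}
We identify the vertices of $\lk(y)$ with the edges at $y$, and write $y\cdot e$ for the other endpoint of such an edge $e$. We use the following standard facts; see~\cite{Sag95,Che00}. Each hyperplane divides the vertices into two convex half-spaces. An edge path is a geodesic in the $1$-skeleton if and only if it crosses no hyperplane twice. Distinct edges at a vertex are dual to distinct hyperplanes. A connected subcomplex whose links are full subcomplexes of the ambient links is convex.

Fix a vertex $p$. An edge at $y$ is an \emph{entry} if it leads closer to $p$ in the $1$-skeleton, and an \emph{exit} otherwise. The entries at $y$ span a simplex of $\lk(y)$. This implies:
\begin{itemize}
\item[$(*)$] If $e$ is an exit at $y$, then the entries at $y\cdot e$ are $e$ itself and the edges parallel to those entries at $y$ which are adjacent to $e$ in $\lk(y)$.
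\end{itemize}

\subsection{Brady's example}\label{sec:brady}
Let $\Theta$ be the graph with vertices $0,1$ and four edges joining them, two oriented each way. The complex $X$ is a finite cover of $\Theta^3$ ramified over
\[
 (\Theta\times\{0\}\times\{1\})\ \cup\ (\{1\}\times\Theta\times\{0\})\ \cup\ (\{0\}\times\{1\}\times\Theta),
\]
and the orientations define the height function $h$. Vertices and edges of $\tX$ lying over this locus are called \emph{ramified}. Collapsing $\Theta$ to one edge gives a map $\tX\to[0,1]^3$, which is an isomorphism on each $3$-cube. It assigns one of three \emph{directions} to each edge and each hyperplane. The unramified vertices are those over $(0,0,0)$ and $(1,1,1)$.

An edge at $y$ is \emph{up} or \emph{down} according as $h$ increases or decreases along it. Let $F$ denote a set of four edges of one direction, two up and two down. Apart from the fact that $\tX$ is $\CAT(0)$ and hyperbolic, we only need the following description of its links.

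\begin{lemma}[{\cite{Bra99}; see \cite[Section 2.4]{KLS25}}]\label{lem:links}
The link of an unramified vertex is $F*F*F$. The link of a ramified vertex is $F*\Gamma$, where $F$ consists of the ramified edges and $\Gamma\to F*F$ is a $5$-fold covering in which every $4$-cycle has a $20$-cycle as its preimage. In particular, the bipartite graph $\Gamma$ has no cycle of length less than $6$.
\end{lemma}

At a ramified vertex we call the ramified edges \emph{poles}. Of the other two directions, one leads to unramified vertices and the other to ramified vertices. We call their edges \emph{$A$-edges} and \emph{$B$-edges}, or $A$-vertices and $B$-vertices when we view them in $\Gamma$. The down vertices of $\Gamma$ span a $20$-cycle, the \emph{equator}, and the descending link is its suspension. The descending link of an unramified vertex is an octahedron.

Inspection of $[0,1]^3$ gives the next lemma.

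\begin{lemma}\label{lem:directions}
Crossing a pole interchanges the directions of the $A$-edges and the $B$-edges. At an unramified vertex there is a cyclic permutation $j\mapsto j'$ of the three directions with the following property: at a neighbour in direction $j$, the $A$-edges have direction $j$, the poles have direction $j'$ and the $B$-edges have direction $j''$.
\end{lemma}

The components of the ramification locus of $\tX$ are convex, so we call them \emph{ramified trees}. Parallel transport along a ramified tree identifies the equators of all its vertices.

Put $Z_k=h^{-1}(k)$ and $Z=Z_0$. Cutting $\tX$ along the $Z_k$ gives the \emph{sliced} cell structure of~\cite{CF17}. The edges of $Z_k$ are the horizontal diagonals of squares. Each $3$-cube contributes a \emph{top triangle}, spanned by the neighbours of its highest vertex, and a \emph{bottom triangle}, spanned by the neighbours of its lowest vertex. We call the highest vertex the \emph{apex} of the top triangle. The top triangles with apex $z$ form a sphere $S(z)\subset Z_{h(z)-1}$, which we identify with the descending link of $z$.

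By Morse theory~\cite{BB97}, $Z$ is connected and simply connected. As $H$ acts properly and cocompactly on $Z$, we have $\delta_H\asymp\delta_Z$.

\section{The upper bound}\label{sec:upper}

\subsection{Pushing fillings along random trees}
Put $\lambda=(5+\sqrt{85})/2$. The \emph{weight} of a sliced $2$-cell is $\lambda^k$, where $k$ is the maximum of $|h|$ on the cell. The weight of a van Kampen diagram is the sum of the weights of its $2$-cells.

\begin{proposition}\label{prop:push}
If an edge loop $\gamma$ in $Z$ bounds a diagram of weight $W$ in the sliced structure on $\tX$, then $\Area_Z(\gamma)\le CW$.
\end{proposition}

\begin{proof}
We construct a random map $\rho$ from the sliced $1$-skeleton to $Z^{(1)}$, which fixes $Z^{(1)}$ and takes edges to edge paths. For a $2$-cell $c$ put $a(c)=\Area_Z(\rho(\partial c))$. Then $\Area_Z(\gamma)$ is at most the sum of $a(c)$ over the cells of the diagram. It therefore suffices to bound the expectation of $a(c)$ by a constant times the weight of $c$. We treat positive heights. Negative heights are treated in the same way with ascending links.

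\smallskip\noindent\emph{Step 1 (The choices).}
View each $S(z)$ as the suspension of an oriented cycle. If $z$ is ramified, this is the equator, oriented consistently along the ramified tree. Otherwise it is any $4$-cycle spanned by two directions. Edges of $S(z)$ not on the cycle are called \emph{meridians}.

Choose a uniformly random vertex $o_z$ of the cycle. We make one choice for each unramified vertex and \emph{one common choice for each ramified tree}, and these choices are independent. The edge of the cycle following the antipode of $o_z$ is the \emph{cut}. Let $T_z$ be the spanning tree of $S(z)$ formed by the cycle without the cut and the two meridians at $o_z$.

Every edge $\varepsilon$ of $S(z)$ closes up through $T_z$ to a loop, which we fill by a disc $\Delta(z,\varepsilon)\subset S(z)$ as follows.
\begin{itemize}
\item If $\varepsilon\subset T_z$, the disc is empty.
\item If $\varepsilon$ is the cut, it is a hemisphere.
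\item If $\varepsilon$ joins a suspension point $q$ to a vertex $y$ of the cycle, it is the cone from $q$ over the path in $T_z$ from $o_z$ to $y$. This disc does not contain the cut, and its area is the distance from $o_z$ to $y$ in the cycle.
\end{itemize}
The mean distance in a $20$-cycle is $5$, and in a $4$-cycle it is $1$. Each edge of a $4$-cycle is the cut with probability $1/4$. So the expected area of $\Delta(z,\varepsilon)$ is $5$ if $z$ is ramified and $\varepsilon$ is a meridian, and it is $1$ for every $\varepsilon$ if $z$ is unramified.

\smallskip\noindent\emph{Step 2 (The map $\rho$).}
We define $\rho$ by induction on height. A vertex $z$ of positive height has the same image as $o_z$. A down edge from $z$ to $y$ has the same image as the path in $T_z$ from $o_z$ to $y$. A horizontal edge has the same image as the path along the two lower sides of its square.

At positive heights, $a$ then vanishes on lower halves of squares and on bottom triangles. On the upper half of a square with highest vertex $z$ and diagonal $\varepsilon$, it is at most the sum of $a(\tau')$ over the triangles $\tau'$ of $\Delta(z,\varepsilon)$.

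Let $\tau$ be a top triangle of positive height. Each vertex $z$ of $\tau$ is the highest vertex of one of the three lower faces of the cube of $\tau$. Let $\varepsilon_z$ be the horizontal diagonal of that face. We call the triangles of $\Delta(z,\varepsilon_z)$ the \emph{successors} of $\tau$ at $z$. The boundary $\partial\tau$ has the same image as the hexagon which bounds the bottom triangle of the cube together with the upper halves of the three lower faces. Hence
\[
 a(\tau)\le 1+\sum_{\tau'\text{ a successor of }\tau}a(\tau').
\]
Thus $a(\tau)$ is at most the number of \emph{lineages} $\tau=\tau_0,\tau_1,\dots,\tau_j$ with $0\le j\le h(\tau)$, where each term is a successor of the previous one. It remains to show that the expected number of lineages of length $j$ is at most $C\lambda^j$.

\smallskip\noindent\emph{Step 3 (Counting lineages).}
Let $z_i$ be the apex of $\tau_i$. Then $z_0,z_1,\dots$ is a descending edge path, hence a geodesic. Call a step of the lineage ramified or unramified according to the edge $z_iz_{i+1}$.

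In a ramified step, $\varepsilon_{z_{i+1}}$ is parallel to the equatorial edge of $\tau_i$. Since the cut is constant along ramified trees, such a step can only occur if $\tau_i$ contains the cut. In an unramified step to a ramified vertex, $\varepsilon_{z_{i+1}}$ is a meridian, so $\tau_{i+1}$ does not contain the cut. Therefore the ramified steps of a lineage form an initial segment. A hemisphere has $20$ triangles, exactly one of which contains the cut. So for each $i$, at most $20$ lineages of length $i$ consist only of ramified steps.

Now suppose that $z_iz_{i+1}$ is unramified. Ramified trees are convex, so none of $z_0,\dots,z_i$ lies on a ramified tree through $z_{i+1}$. Hence the choice at $z_{i+1}$ is independent of the event that a given sequence $\tau_0,\dots,\tau_i$ is a lineage. Expectations therefore multiply along unramified steps.

A triangle with ramified apex has two vertices joined to the apex by unramified edges, one ramified and one unramified. On average they give $5$ successors with ramified apex and $1$ with unramified apex. A triangle with unramified apex has three ramified vertices, which on average give $15$ successors with ramified apex. The matrix
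\[
 \begin{pmatrix}5&1\\15&0\end{pmatrix}
\]
has spectral radius $\lambda$ and distinct eigenvalues. So the expected number of lineages of length $j$ is at most $C\sum_{i\le j}\lambda^{j-i}\le C\lambda^j$.
\end{proof}

\subsection{Fillings of small weight}
For an edge path $\beta$ in $Z$, let $[\beta]$ be a geodesic in the cubical $1$-skeleton of $\tX$ with the same endpoints. The next lemma is an inequality of Gehring--Hayman type, compare~\cite{BHK01}.

\begin{lemma}\label{lem:GH}
If $\beta$ has length $n\ge1$, then $\sum_{s}\lambda^{|h(s)|}\le Cn^6$, where $s$ runs over the vertices of $[\beta]$.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_n$ be the vertices of $\beta$, and let $d$ be the metric from Theorem~\ref{thm:slope}. It is quasi-isometric to the metric of the $1$-skeleton. We first show that every vertex $s$ of $[\beta]$ satisfies
\begin{equation}\label{eq:angle}
 1\le C\sum_i e^{-d(s,x_i)}.
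\end{equation}
By stability of quasi-geodesics, $s$ is uniformly close to a point $s'$ on the $d$-geodesic from $x_0$ to $x_n$. The distances $d(x_i,x_{i+1})$ are bounded by a constant $R$. If some $r_i=d(s',x_i)$ is at most $R+1$, then \eqref{eq:angle} is clear. Otherwise
\[
 \pi=\angle_{s'}(x_0,x_n)\le\sum_i\alpha_i,
\]
where $\alpha_i$ is the hyperbolic comparison angle at $s'$ between $x_i$ and $x_{i+1}$. The law of cosines gives $(1-\cos\alpha_i)\sinh r_i\sinh r_{i+1}\le\cosh R$. So $\alpha_i\le Ce^{-r_i}$, and \eqref{eq:angle} follows.

Put $\theta=3.053\ln(\lambda)/6$. Since $\ln\lambda<1.9615$, we have $\theta<1$. As $h(x_i)=0$, Theorem~\ref{thm:slope} gives $\lambda^{|h(s)|/6}\le e^{\theta d(s,x_i)}$ for every $i$. Multiplying \eqref{eq:angle} by $\lambda^{|h(s)|/6}$ and summing, we obtain
\[
 \sum_s\lambda^{|h(s)|/6}\le C\sum_i\sum_s e^{-(1-\theta)d(s,x_i)}\le Cn .
\]
The last inequality holds because a ball of radius $r$ contains at most $C(r+1)$ vertices of the geodesic $[\beta]$. Now take sixth powers.
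\end{proof}

\begin{theorem}\label{thm:upper}
We have $\delta_H(n)\preccurlyeq n^6$.
\end{theorem}

\begin{proof}
Let $f(n)$ be the least number such that, for every path $\beta$ in $Z$ of length at most $n$ and every choice of $[\beta]$, the loop $\beta\,[\beta]^{-1}$ bounds a diagram of weight at most $f(n)$. Clearly $f(1)$ is finite. For a longer path, write $\beta=\beta_1\beta_2$ with lengths as equal as possible.

The geodesic triangle with sides $[\beta_1],[\beta_2],[\beta]$ is uniformly thin. Joining corresponding vertices of its sides cuts it into loops of bounded length. Each of these passes through a vertex of the sides, and each such vertex is used a bounded number of times. By cocompactness, each small loop has a filling of bounded area and diameter. So Lemma~\ref{lem:GH} provides a filling of the triangle of weight at most $Cn^6$. Thus
\[
 f(n)\le f(\lfloor n/2\rfloor)+f(\lceil n/2\rceil)+Cn^6,
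\]
and $f(n)\le Cn^6$ by induction. Apply this to closed paths and use Proposition~\ref{prop:push}.
\end{proof}

\section{The lower bound}\label{sec:lower}

Put $\varphi=(1+\sqrt5)/2$ and $\nu=3.961$. Chains are finite and integral, and the support of a chain is the union of the closed cells with non-zero coefficient. For an edge $e$ at a vertex $p$, let $\hs(e)$ be the half-space which contains $p\cdot e$ but not $p$.

\subsection{Short loops}
Fix $t\ge1$ and a ramified vertex $p$ of height $t$. Let $q_1,q_2$ be its down poles, and let $b_1,b_2$ be antipodal $B$-vertices of its equator. They cut the equator into two arcs. Choose an $A$-vertex $e_1$ in the interior of one arc and a $B$-vertex $e_2$ in the interior of the other. Let $\gamma_1$ be the $4$-cycle $q_1b_1q_2b_2$ in $S(p)\subset Z_{t-1}$.

At each vertex $x$ of a loop in $Z_k$, the squares of the two incident edges each have a \emph{lower side} starting at $x$. If we join these two sides by a path in $S(x)$ for every $x$, the paths concatenate to a loop in $Z_{k-1}$. We call it a \emph{pushdown} of the original loop.

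\begin{lemma}\label{lem:loops}
There are loops $\gamma_k\subset Z_{t-k}$, for $1\le k\le t$, such that $\gamma_{k+1}$ is a pushdown of $\gamma_k$, the length of $\gamma_k$ is at most $4\varphi^k$, and no vertex of $\gamma_k$ lies in $\hs(e_1)\cup\hs(e_2)$.
\end{lemma}

\begin{proof}
We use three kinds of \emph{blocks}, each a horizontal path with ramified endpoints.
\begin{enumerate}
\item The diagonal of a square whose highest vertex is unramified. By Lemma~\ref{lem:directions}, its lower sides are a pole at one end and a $B$-edge at the other.
\item The diagonal of a square whose lowest vertex is unramified. Both lower sides are $A$-edges.
\item A path of length two with unramified midpoint, whose lower sides at the endpoints are $B$-edges, and whose two lower sides at the midpoint have different directions.
\end{enumerate}
Suppose that $\gamma_k$ is a cyclic concatenation of blocks in which no two blocks of kind 1 are consecutive. This holds for $\gamma_1$, which has the form $2222$. At a vertex $x$ where two blocks meet, at most one of the two lower sides is a pole. If one is, we join them by an edge of $S(x)$. If neither is, we join them by a path of length two through a down pole of our choice. In both cases we cut this path at its pole and assign the two pieces to the two blocks. At the midpoint of a block of kind 3, we join the lower sides by an edge.

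By Lemma~\ref{lem:directions}, an edge of $S(x)$ between a pole and a $B$-vertex is a block of kind 2. Hence a block of kind 1 is replaced by one of kind 2, and a block of kind 3 is replaced by three blocks of kinds $2,1,2$.

A block of kind 2 is replaced by two edges meeting at the unramified lowest vertex $y$ of its square. Their lower sides at the outer ends are $B$-edges. Their lower sides at $y$ are parallel to the poles at the two ends of the old block. These ends are neighbours of $y$ in different directions, so their poles have different directions. We therefore get a block of kind 3. In summary, the pushdown is given by the substitution
\[
 1\mapsto2,\qquad 2\mapsto3,\qquad 3\mapsto212,
\]
which never makes two blocks of kind 1 consecutive.

Give a block of kind $i$ the size $\varphi^{i-1}$, which is at least its length. Since $2\varphi+1=\varphi^3$, the substitution multiplies size by $\varphi$. So $\gamma_k$ has size $4\varphi^k$.

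Finally, $\gamma_1$ avoids $\hs(e_1)$ and $\hs(e_2)$. Suppose that $\gamma_k$ does. The complements of these half-spaces are convex, so they contain the lowest vertices of the squares of $\gamma_k$. The remaining vertices of $\gamma_{k+1}$ are the endpoints of the poles that we were free to choose. The two down poles at a vertex are dual to distinct hyperplanes of the same direction, whereas $e_1$ and $e_2$ have different directions. So one of these poles is dual to neither of the two hyperplanes, and we choose it.
\end{proof}

\subsection{Branching of $3$-chains}

\begin{proposition}\label{prop:branch}
Let $e$ be an unramified edge at $p$, and let $\Xi$ be a cubical $3$-chain whose support $K$ contains $e$. Suppose that every vertex of the support of $\partial\Xi$ in $\hs(e)$ has height at most $0$. Then there are at least $0.39\,\nu^{t-1}$ such vertices.
\end{proposition}

The proof counts the descendants of $p\cdot e$ in a forest, which we now define. Entries and exits are taken with respect to $p$. We single out five kinds of vertices and give each a \emph{parent edge}.
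\begin{center}
\begin{tabular}{c|l|l|l}
kind & vertex & entries & parent edge\\\hline
$\mathsf A$ & ramified & one $A$-edge & the entry\\
$\mathsf B$ & ramified & one $B$-edge & the entry\\
$\mathsf{AB}$ & ramified & one $A$-edge and one $B$-edge & the $A$-edge\\
$\mathsf U$ & unramified & one edge, of direction $j$ & the entry\\
$\mathsf V$ & unramified & two edges, of directions $j,j'$ & the one of direction $j'$
\end{tabular}
\end{center}
A vertex is a \emph{child} of the other endpoint of its parent edge. Distinct children of a vertex have disjoint sets of descendants, and descendants of a vertex in $\hs(e)$ remain in $\hs(e)$.

At a ramified vertex, call a vertex of $\Gamma$ \emph{free} if it is neither an entry nor adjacent in $\Gamma$ to an entry. From $(*)$ and Lemma~\ref{lem:directions} we read off the following rules.
\begin{itemize}
\item At a vertex of kind $\mathsf A$, $\mathsf B$ or $\mathsf{AB}$, a free $B$-vertex gives a child of kind $\mathsf B$. A free $A$-vertex gives a child of kind $\mathsf U$. Any other $A$-vertex which is an exit gives a child of kind $\mathsf V$.
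\item At a vertex of kind $\mathsf U$, an exit of direction $j$ gives a child of kind $\mathsf A$.
\item At a vertex of kind $\mathsf U$ or $\mathsf V$, an exit of direction $j'$ gives a child of kind $\mathsf{AB}$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:branch}]
Call the vertices of the support of $\partial\Xi$ \emph{singular}. Let $m(y)$ be the number of singular vertices among $y$ and its descendants, and put $\mu(y)=m(y)\nu^{-h(y)}$. Then
\begin{equation}\label{eq:children}
 \nu\mu(y)\ \ge\sum_{z\text{ a child below }y}\mu(z)\ +\ \nu^2\sum_{z\text{ a child above }y}\mu(z).
\end{equation}

Write $L(y)$ for the link of a vertex $y$ in $K$. We say that $y\in K$ is of kind $\mathsf A^+$ if it is of kind $\mathsf A$ and $L(y)$ contains both down vertices of $\Gamma$ adjacent to the entry. We say that it is of kind $\mathsf{AB}^+$ if it is of kind $\mathsf{AB}$ and $L(y)$ contains an up pole. We claim that for vertices $y$ of $K$ in $\hs(e)$, the value $\mu(y)$ is bounded below as follows.
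\begin{center}
\begin{tabular}{c|ccccccc}
kind & $\mathsf B$ & $\mathsf A$ & $\mathsf A^+$ & $\mathsf{AB}$ & $\mathsf{AB}^+$ & $\mathsf U$ & $\mathsf V$\\\hline
$\mu(y)\ge$ & $1$ & $0.44$ & $0.8$ & $0.374$ & $0.6$ & $u=0.39$ & $v=0.0944$
\end{tabular}
\end{center}
The vertex $p\cdot e$ is of kind $\mathsf B$ or $\mathsf U$ and has height at least $t-1$, so the claim implies the proposition.

Since $K$ is finite, we may argue by downward induction on the distance from $p$. If $y$ is singular, then $h(y)\le0$ and $\mu(y)\ge1$. So assume that $y$ is not singular. Then $L(y)$ is the support of a non-zero simplicial $2$-cycle, so the link of each of its vertices contains an embedded cycle. In particular, each vertex of $L(y)$ is adjacent in $L(y)$ to at least two vertices of each of the other two directions. If $y$ is ramified, fix an embedded cycle $c$ in $L(y)\cap\Gamma$, of length $2k\ge6$. Every child given by a vertex of $L(y)$ lies in $K$, so the induction hypothesis applies to it.

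\smallskip\noindent\emph{Kind $\mathsf B$.}
At least $k-1$ of the $B$-vertices of $c$ are free. As $\Gamma$ has no $4$-cycles, two consecutive $A$-vertices of $c$ can both be adjacent to the entry only if the entry is the vertex of $c$ between them. So at least $\lfloor k/2\rfloor$ of the $k$ $A$-vertices are free. All of them are exits. If $k\ge4$, then \eqref{eq:children} gives
\[
 \nu\mu(y)\ge3+2u+2v=3.9688>\nu .
\]
If $k=3$, any two of the three $A$-vertices have a common neighbour. They thus have distinct images in $F$, and one of them is up. Hence
\[
 \nu\mu(y)\ge2+u+2v+(\nu^2-1)v>3.965>\nu .
\]

\smallskip\noindent\emph{Kind $\mathsf A$.}
The same count gives two free $A$-vertices and a free $B$-vertex. So $\nu\mu(y)\ge1+2u=1.78>0.44\,\nu$.

\smallskip\noindent\emph{Kind $\mathsf A^+$.}
If some free vertex of $L(y)$ is up, then $\mu(y)\ge\nu u>0.8$. Assume that all of them are down. Let $s$ be the entry and let $d_1,d_2\in L(y)$ be its down neighbours in $\Gamma$. In $L(y)\cap\Gamma$, choose a neighbour $x_i\ne s$ of $d_i$, a neighbour $f_i\ne d_i$ of $x_i$, and a neighbour $x_3\ne x_1$ of $f_1$. The absence of $4$-cycles shows that $x_1\ne x_2$ and that these five vertices are free. So they lie on the equator.

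If $f_1=f_2$, then $d_1x_1f_1x_2d_2$ is a reduced path of length four in the equator. Its ends then have the same image in $F*F$, which is impossible for two neighbours of $s$. Thus $f_1\ne f_2$. The neighbours of $x_2$ on the equator are $d_2$ and $f_2$, so also $x_3\ne x_2$. We have found three free $A$-vertices and two free $B$-vertices, and $\nu\mu(y)\ge2+3u=3.17>0.8\,\nu$.

\smallskip\noindent\emph{Kind $\mathsf{AB}$.}
The two entries are adjacent. As $\Gamma$ has no $4$-cycles, its non-free vertices span a tree, so $c$ has a free vertex. The two neighbours of this vertex on $c$ cannot both be non-free, since they would be adjacent to the same entry and create a $4$-cycle. So $c$ has a free $A$-vertex and a free $B$-vertex. It has at least two further $A$-vertices, and one of these is an exit. Therefore $\nu\mu(y)\ge1+u+v=1.4844>0.374\,\nu$.

\smallskip\noindent\emph{Kind $\mathsf{AB}^+$.}
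Choose $c$ in the link of an up pole $f$ in $L(y)$. As above, $c$ has a free $B$-vertex and a free $A$-vertex $x$. At the child $y\cdot x$, of kind $\mathsf U$, the edge parallel to $f$ lies in $K$ and has direction $j'$. It leads to a grandchild of $y$ of kind $\mathsf{AB}$ and of height at least $h(y)$. Together with the child of kind $\mathsf B$, this gives $\mu(y)\ge0.374+1/\nu>0.6$.

\smallskip\noindent\emph{Kind $\mathsf V$.}
There is an exit of direction $j'$ in $L(y)$, so $\nu\mu(y)\ge0.374>\nu v$.

\smallskip\noindent\emph{Kind $\mathsf U$.}
The link $L(y)$ contains an exit of direction $j$ and two exits of direction $j'$. Suppose first that it contains an up vertex of direction $j''$. This vertex is adjacent in $L(y)$ to two vertices of direction $j'$, and these give children of kind $\mathsf{AB}^+$. So $\nu\mu(y)\ge0.44+2\cdot0.6>\nu u$.

Otherwise $L(y)$ contains both down vertices of direction $j''$. Each is adjacent in $L(y)$ to an exit of direction $j$. Hence $y$ has in $K$ either a child of kind $\mathsf A^+$ or two children of kind $\mathsf A$. In both cases $\nu\mu(y)\ge0.8+2\cdot0.374=1.548>\nu u$.

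This completes the induction.
\end{proof}

\subsection{The area of the short loops}

\begin{theorem}\label{thm:lower}
Every $2$-chain in $Z$ with boundary $\gamma_t$ involves at least $0.05\,\nu^{t-1}$ triangles. Consequently $\delta_H(n)\succcurlyeq n^{2.86}$.
\end{theorem}

\begin{proof}
For an oriented horizontal edge $\varepsilon$, let $\varepsilon^+$ and $\varepsilon^-$ be the cubical $1$-chains that join its endpoints along the upper and the lower sides of its square. Extend this notation linearly, and orient the square so that its boundary is $\varepsilon^--\varepsilon^+$. We have $\gamma_1^+=0$ and $\gamma_{k+1}^+=\gamma_k^-$. So the sum $D$ of the squares of all edges of $\gamma_1,\dots,\gamma_t$ satisfies $\partial D=\gamma_t^-$.

By Lemma~\ref{lem:loops} and convexity, the support of $D$ has no vertex in $\hs(e_1)\cup\hs(e_2)$. All its vertices are reached from $p$ by descending paths, so it also has no vertex in $\hs(e)$ for any up edge $e$ at $p$.

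Suppose that $\gamma_t$ bounds a chain in $Z$ involving $N$ triangles. For a bottom triangle $\tau$ we have $(\partial\tau)^-=0$. For a top triangle, $(\partial\tau)^-$ bounds the three lower faces of its cube. Hence $\gamma_t^-=\partial D'$ for a cubical $2$-chain $D'$ whose support has at most $7N$ vertices, all of height at most $0$. Since $\tX$ is contractible, $D-D'=\partial\Xi$ for some $3$-chain $\Xi$.

The cubes of $\Xi$ at $p$ define a $2$-chain $\zeta$ in $\lk(p)=F*\Gamma$ whose boundary is, up to sign, the $4$-cycle $q_1b_1q_2b_2$. Write $\zeta=\sum_{f\in F}f*\zeta_f$ with $1$-chains $\zeta_f$ in $\Gamma$. Then $\partial\zeta_{q_1}=\pm(b_1-b_2)$, so the support of $\zeta_{q_1}$ contains an embedded path from $b_1$ to $b_2$. Either this path contains an up vertex, or it is one of the two arcs of the equator and contains $e_1$ or $e_2$.

In each case the support of $\Xi$ contains an unramified edge $e$ at $p$ such that $\hs(e)$ misses the support of $D$. Every vertex of the support of $\partial\Xi$ in $\hs(e)$ then belongs to the support of $D'$. Proposition~\ref{prop:branch} gives $7N\ge0.39\,\nu^{t-1}$.

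A van Kampen diagram for $\gamma_t$ defines such a chain, so $\delta_Z(\lfloor4\varphi^t\rfloor)\ge0.05\,\nu^{t-1}$ for every $t\ge1$. Since $\delta_Z$ is non-decreasing and $\ln\nu/\ln\varphi=2.8604\ldots$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorems~\ref{thm:upper} and~\ref{thm:lower}. The first of these uses Theorem~\ref{thm:slope}, which is proved in the next section.
\end{proof}

\section{A $\CAT(-1)$ metric}\label{sec:metric}

\subsection{The Lambert cube}
We give every cube of $\tX$ the shape of a classical hyperbolic polyhedron, the Lambert cube with three dihedral angles $\pi/3$ and all others $\pi/2$; see for instance~\cite{Kel89}. We need coordinates for it. Put
\[
 \kappa=\frac{1+\sqrt{13}}4,\qquad s=\sqrt{\kappa^2-1},\qquad
 \vartheta=\frac12\arccos\frac{3+\sqrt{13}}8 .
\]
In the Klein model, let $Q$ be defined by the six inequalities
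\[
 \sqrt2\,(x\cos\psi+\epsilon y\sin\psi)+\epsilon\kappa z\le s,
 \qquad \epsilon=\pm1,\quad \psi\in\vartheta+\tfrac\pi3+\tfrac{2\pi}3\Z .
\]
It is invariant under the rotation of order three about the $z$-axis and under the half-turn $(x,y,z)\mapsto(x,-y,-z)$, which we denote by a bar. Its vertices are $v_i$ and $\bar v_i$ for $0\le i\le3$, where
\[
 v_0=(0,0,s/\kappa),\qquad
 v_1=\Bigl(r\cos\vartheta,\ r\sin\vartheta,\ \frac{s-r/\sqrt2}{\kappa}\Bigr),\qquad
 r=\frac{4\sqrt2\,s}{2+\sqrt{13}},
\]
and $v_2,v_3$ are the rotates of $v_1$. To five decimal places,
\begin{align*}
 v_0&=(0,\ 0,\ 0.49566), & v_1&=(0.55025,\ 0.17002,\ 0.14197),\\
 v_2&=(-0.42237,\ 0.39152,\ 0.14197), & v_3&=(-0.12788,\ -0.56154,\ 0.14197).
\end{align*}
The edges of $Q$ are $v_0v_i$ and $\bar v_0\bar v_i$ for $1\le i\le 3$, and those of the hexagon $v_1\bar v_1v_3\bar v_2v_2\bar v_3$.

The faces have Minkowski unit normals $(s;\sqrt2\cos\psi,\epsilon\sqrt2\sin\psi,\epsilon\kappa)/\sqrt3$. So two faces with the same $\epsilon$ are orthogonal. For adjacent faces with opposite $\epsilon$, the cosine of the dihedral angle is $(s^2+\kappa^2-2\cos\omega)/3$, where $\omega$ is $2\vartheta$ or $2\pi/3-2\vartheta$. We have
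\[
 s^2+\kappa^2=2\cos2\vartheta,\qquad \cos(2\pi/3-2\vartheta)=(\sqrt{13}-3)/8,
\]
so this cosine is $0$ or $1/2$. The angle $\pi/3$ occurs at the alternate edges $v_1\bar v_1$, $v_3\bar v_2$ and $v_2\bar v_3$ of the hexagon.

Identify $[0,1]^3$ with $Q$ so that these three edges are the images of the ramified edges. Pulling back along $\tX\to[0,1]^3$ defines a $G$-invariant piecewise hyperbolic metric $d$.

\begin{lemma}\label{lem:cat}
The space $(\tX,d)$ is $\CAT(-1)$.
\end{lemma}

\begin{proof}
The link of an unramified vertex is a spherical join of three discrete sets. The link of a ramified vertex is the spherical join of a discrete set with $\Gamma$, whose edges now have length $\pi/3$. By Lemma~\ref{lem:links}, $\Gamma$ has no cycle shorter than $2\pi$. So all links are $\CAT(1)$. A simply connected piecewise hyperbolic complex with finitely many shapes and $\CAT(1)$ links is $\CAT(-1)$~\cite[Chapter II.5]{BH99}.
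\end{proof}

\subsection{The slope of the height function}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Triangulate each cube by the six tetrahedra spanned by the descending edge paths from its highest to its lowest vertex. Let $\hat h$ agree with $h$ on vertices and be affine on each tetrahedron in the Klein coordinates of $Q$. Its restriction to a square depends only on that square, so $\hat h$ is continuous on $\tX$.

On a given cube, subtract a half-integer from $\hat h$ so that it takes the values $\frac32,\frac12,-\frac12,-\frac32$ along the descending paths. By the symmetry of $Q$, we may assume that the highest vertex is $v_0$ or $v_3$. Up to symmetry and a change of sign there are then six tetrahedra. The table lists the Euclidean gradient $g$ of $\hat h$ on each, to four decimal places. It is the solution of the three linear equations $g\cdot(w-w')=1$, where $w,w'$ are consecutive vertices of the path.
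\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c}
descending path & $g$ & $|g|^2<$\\\hline
$v_0,\ v_1,\ \bar v_1,\ \bar v_0$ & $(0,\ 0.4139,\ 3.0263)$ & $9.330$\\
$v_0,\ v_2,\ \bar v_2,\ \bar v_0$ & $(0,\ 0.1797,\ 3.0263)$ & $9.191$\\
$v_3,\ \bar v_2,\ v_2,\ \bar v_3$ & $(0,\ -2.0985,\ 2.2653)$ & $9.536$\\
$v_3,\ \bar v_1,\ v_1,\ \bar v_3$ & $(0,\ -2.7339,\ -0.2478)$ & $7.536$\\
$v_3,\ v_0,\ v_1,\ \bar v_3$ & $(-0.3687,\ -2.3921,\ 1.1039)$ & $7.077$\\
$v_3,\ v_0,\ v_2,\ \bar v_3$ & $(-0.8489,\ -2.3608,\ 1.2278)$ & $7.802$
\end{tabular}
\end{center}

At a point $\xi$ of the Klein model, the hyperbolic gradient satisfies
\[
 \|\nabla\hat h\|^2=(1-|\xi|^2)\bigl(|g|^2-(g\cdot\xi)^2\bigr).
\]
Let $\eta(a)\in[0,\frac12]$ denote the distance from $a\in\R$ to $\Z+\frac12$. We claim that
\begin{equation}\label{eq:slope}
 \|\nabla\hat h\|^2\le9.4-\eta(\hat h)^2 .
\end{equation}
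In the last three rows this holds because $|g|^2<9.4-\frac14$. In the first three rows the normalised function equals $g\cdot\xi$, so $|g\cdot\xi|\ge\eta(\hat h)$. This settles the first two rows. On the third tetrahedron the first coordinate is at most $-0.1278$, and therefore
\[
 \|\nabla\hat h\|^2\le0.9837\,\bigl(9.536-\eta(\hat h)^2\bigr)\le9.4-\eta(\hat h)^2 .
\]

Let $\Psi$ be a primitive of $(9.4-\eta^2)^{-1/2}$. By \eqref{eq:slope}, $\Psi\circ\hat h$ is $1$-Lipschitz on each tetrahedron, hence on $(\tX,d)$. The mean of $\eta^2$ over a unit interval is $1/12$, so Jensen's inequality gives
\[
 \Psi(k+1)-\Psi(k)\ge\bigl(9.4-\tfrac1{12}\bigr)^{-1/2}>\frac1{3.053}
\]
for every $k\in\Z$. Thus $d(x,y)\ge|h(x)-h(y)|/3.053$ for all vertices $x,y$. Together with Lemma~\ref{lem:cat}, this proves the theorem.
\end{proof}

\begin{remark}
The proofs do not depend on the permutations that Brady uses to define his cover. They also apply to ramified covers of $\Theta^3$ of higher degree, in which $\Gamma\to F*F$ is a $q$-fold covering for some $q\ge5$ and every $4$-cycle has connected preimage. The lower bound and Theorem~\ref{thm:slope} are unchanged. In Proposition~\ref{prop:push} the mean distance $5$ becomes $q$, so $\lambda$ becomes the positive root of $\lambda^2=q\lambda+3q$, which is less than $q+3$. The Dehn function of the kernel thus lies between $n^{2.86}$ and $n^{3.06\ln(q+3)}$.
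\end{remark}

\end{document}
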